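\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\gap}[1]{\;\overset{\w{#1}}{\text{---}}\;}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof That a Real K3 Automorphism Has Most of Its Entropy in the Real Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen proved that McMullen's automorphism $f$ of the K3 surface $X$ with equation $(1+x^2)(1+y^2)(1+z^2)+10xyz=2$ satisfies $h_{top}(f,X(\C))<2h_{top}(f,X(\R))$. We give a short proof of his full theorem, including the exact complex entropy and the exact stretch factor, which can be checked with a pocket calculator. The periodic orbit comes from the intermediate value theorem, its mapping class is read off from the order of a few ratios of coordinates, and the stretch factor comes from a $3\times3$ determinant.
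\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism $f$ of a projective surface $X$, both defined over $\R$, gives two dynamical systems, one on $X(\C)$ and one on $X(\R)$. When the first has positive entropy, they are compared by the ratio
\[\rho(f)\coloneqq \frac{h_{top}(f,X(\R))}{h_{top}(f,X(\C))}\in[0,1].\]
At the time of Cantat's survey \cite{Cantat}, no automorphism of a K3 surface was known to have $\rho(f)>\frac12$. Cohen \cite{Cohen} found the first one, with a computer-assisted proof. The aim of this article is to prove his theorem by hand.

We first recall what is known about $\rho$. Moncet \cite{Moncet} showed that $\rho(f)=\frac12$ on abelian surfaces, and that $\rho(f)$ can be arbitrarily small on K3 surfaces. Cao \cite{Cao} has recently constructed a K3 example with nonempty real locus and $\rho(f)=0$. On rational surfaces, Diller and Kim \cite{DK} found examples with $\rho(f)=1$.

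The difficulty in bounding $\rho(f)$ from below lies in the real entropy. Diller and Kim use the action on the homology of $X(\R)$, while Kim--Klassen \cite{KK} and Kim--Park \cite{KP} use the fundamental group. In Cohen's example $X(\R)$ is a sphere, so he punctures it along an orbit of period ten. He obtains the orbit from a quantitative shadowing lemma and a thirty-digit pseudo-orbit, follows nine arcs by interval arithmetic, converts the result into a word of $250$ half-twists, and passes this word to the program Flipper. We keep his orbit and replace each of these steps. The main observation is that each involution making up $f$ reverses every meridian about one coordinate axis. The mapping class is therefore determined by the positions of the ten points, and no arc has to be followed numerically.

\subsection{Setup and Main Theorem}
For nonzero $A\in\R$, let $X_A\subset(\P^1)^3$ be the surface of degree $(2,2,2)$ with affine equation
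\[q_A(x,y,z)\coloneqq(1+x^2)(1+y^2)(1+z^2)+Axyz-2=0.\]
This family is due to McMullen \cite{McMullen}. Each $X_A$ is smooth (Lemma \ref{lem:smooth}), hence a K3 surface. Exchanging the two roots of $q_A$ in the variable $x$, $y$ or $z$ defines birational involutions $\sigma_1,\sigma_2,\sigma_3$, which are automorphisms because $X_A$ is a K3 surface. For instance,
\begin{equation}\label{eq:sigma}
\sigma_1(x,y,z)=\bigl(-x-A\,u(y)u(z),\,y,\,z\bigr),\qquad u(t)\coloneqq\frac{t}{1+t^2}.
\end{equation}
Put $f_A\coloneqq\sigma_3\circ\sigma_2\circ\sigma_1$, and
\begin{align*}
Q(t)&\coloneqq t^6-5t^5-6t^4-5t^3-6t^2-5t+1,\\
P(t)&\coloneqq t^{14}-16t^{13}+78t^{12}-108t^{11}-99t^{10}+334t^9+56t^8\\
&\qquad-556t^7+56t^6+334t^5-99t^4-108t^3+78t^2-16t+1.
\end{align*}
Write $\mu\approx6.1393$ for the real root of $Q$ exceeding $1$, and $\lambda$ for the root of $P$ in $(8.19981448,\,8.19981449)$.

\begin{thm}[Main Theorem; Cohen \cite{Cohen}]\label{thm:main}\leavevmode
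\begin{enumerate}
\item For all nonzero $A\in\R$, one has $h_{top}(f_A,X_A(\C))=\ln\mu$.
\item There is a finite $f_{10}$-invariant set $S\subset X_{10}(\R)$ on whose complement $f_{10}^2$ represents a pseudo-Anosov mapping class with stretch factor $\lambda$.
\end{enumerate}
Consequently,
\[\rho(f_{10})\geq\frac{\ln\lambda}{2\ln\mu}>\frac12.\]
\end{thm}

\begin{rem}
No result of \cite{Cohen} is assumed below, but several ingredients are taken from it: the twelve lines of Section \ref{sec:complex} (for which Cohen also refers to Rowe), the statements of the two lemmas in the Appendix, the reversing symmetry $\iota$, and the location of the orbit. Cohen uses $\iota$ to search for the orbit. We also use it to prove that the orbit exists, by the classical method of symmetry lines \cite{DeV}. Train track maps are those of Bestvina and Handel \cite{BH}, and ours was found by their folding procedure. Kim and Park \cite{KP} use a related cancellation-free description of $\pi_1$ for rational surfaces.
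\end{rem}

\subsection{Outline}
Section \ref{sec:complex} proves (1) using a cube root of $f_A$. The set $S$ is constructed in Section \ref{sec:orbit}, and the action of $f_{10}$ on paths in its complement is found in Section \ref{sec:class}. Sections \ref{sec:track} and \ref{sec:factor} compute the growth rate of this action. In Section \ref{sec:end}, the algebraic degree of the growth rate shows that the class is pseudo-Anosov.

\subsection{Accompanying calculations}
All data used in the proof are printed below. The numerical input is Table \ref{table:orbit}, which records two roots of quadratic equations, thirty evaluations of \eqref{eq:sigma}, and their error bounds. The remaining calculations are ratios of its entries, reductions of short words, and arithmetic with polynomials.

\subsection{Notation}
\begin{itemize}
\item[--] We write $e_1=(1,0,0)$ and $e_2=(0,1,0)$. The points $\pm e_1,\pm e_2$ lie on every $X_A$.
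\item[--] Paths are concatenated from left to right, and $\ov{E}$ is the reverse of an edge $E$.
\item[--] For paths named by typewriter letters, the capital denotes the reverse. Thus $\w{aKh}=\w a\,\w k^{-1}\w h$.
\end{itemize}

\section{Computing $h_{top}(f,X(\C))$}\label{sec:complex}

\begin{notn}
In this section $A\neq0$ is arbitrary, $X=X_A$ and $f=f_A$.
\end{notn}

\subsection{Background}
By Gromov \cite{Gromov} and Yomdin \cite{Yomdin}, the entropy of an automorphism of $X(\C)$ is the logarithm of its spectral radius on cohomology. Eigenvalues off the unit circle occur only on $H^{1,1}(X,\R)$. If $W\subset H^{1,1}(X,\R)$ is an invariant subspace containing an ample class, then $W^\perp$ is negative definite by the Hodge index theorem, so all such eigenvalues occur on $W$.

\subsection{Strategy}
Let $c(x,y,z)=(y,z,x)$ and $T\coloneqq c\circ\sigma_1$. Then $T^3=f$. We will find a subspace $W$ generated under $T^*$ by two classes, which satisfy two relations.

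\subsection{Computations on cohomology}
Let $D_{xy}$ be the class of the sum of the two lines $\{x=\infty,\ y=\pm i\}\subset X$, and define $D_{xz},D_{yx},D_{yz},D_{zx},D_{zy}$ likewise. The fiber $\{x=\infty\}$ has class $F_x=D_{xy}+D_{xz}$, and similarly for $F_y$ and $F_z$. Hence the span $W$ of the six classes contains the ample class $F_x+F_y+F_z$. Formulas like the following appear in \cite[Proposition 3.1]{RR} and in \cite{Cohen}.

\begin{lem}\label{lem:sigma}
The map $\sigma_1^*$ fixes $D_{yz},D_{zy},D_{yx},D_{zx}$, and
\[\sigma_1^*D_{xy}=2F_y-D_{xy}-D_{zy},\qquad \sigma_1^*D_{xz}=2F_z-D_{xz}-D_{yz}.\]
\end{lem}

\begin{proof}
Since $\sigma_1$ preserves $y$ and $z$, it fixes $F_y,F_z,D_{yz},D_{zy}$, and hence the differences $D_{yx}$ and $D_{zx}$. Each fiber $\{y=\pm i\}$ consists of the line $x=\infty$, the line $z=\infty$, and the conic $\pm iAxz=2$. The involution exchanges the first line with the conic. Adding the two fibers gives $2F_y=D_{xy}+D_{zy}+\sigma_1^*D_{xy}$. The last formula is symmetric to this one.
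\end{proof}

Put $\theta=T^*=\sigma_1^*c^*$, $U=D_{xy}$ and $V=D_{xz}$. By the lemma, $\theta$ preserves $W$ and acts by
\[U\mapsto D_{yz}\mapsto D_{zx}\mapsto\sigma_1^*U,\qquad V\mapsto D_{yx}\mapsto D_{zy}\mapsto\sigma_1^*V.\]
The two formulas of the lemma become
\[(\theta^3-2\theta+1)U+(\theta^2-2\theta)V=0,\qquad(\theta-2\theta^2)U+(\theta^3-2\theta^2+1)V=0.\]
The determinant of this system is $\chi(\theta)$, where
\[\chi(t)=t^6-2t^5+t^3-2t+1.\]
So $\chi(\theta)$ vanishes on $W$. Modulo $2$, $\chi$ is the ninth cyclotomic polynomial, which is irreducible because $2$ has order $6$ modulo $9$. As $W$ is nonzero and defined over $\Q$, the eigenvalues of $\theta$ on $W$ are exactly the roots of $\chi$.

With $r=t+1/t$ we have $\chi(t)/t^3=r^3-2r^2-3r+5$, and this cubic takes the values $-5,5,-1$ at $r=-2,0,2$. Thus $\chi$ has four roots on the unit circle and two real roots $\nu^{\pm1}$, with $\nu>1$. Finally, if $\omega$ is a primitive cube root of unity, then
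\[\chi(t)\chi(\omega t)\chi(\omega^2t)=(t^6+t^3+1)^3-8t^3-8t^{15}-12t^6(t^6+t^3+1)=Q(t^3).\]
Hence $\nu^3=\mu$ and $h_{top}(f,X(\C))=3\ln\nu=\ln\mu$. This proves Theorem \ref{thm:main}(1).

\section{Bounding $h_{top}(f,X_{10}(\R))$}

\begin{notn}
From now on $A=10$, $q=q_{10}$, $f=f_{10}$ and $\Sigma=X_{10}(\R)$. By Lemma \ref{lem:star}, $\Sigma$ lies in $\R^3$ and radial projection identifies it with the unit sphere.
\end{notn}

\subsection{Strategy}
Let $g$ be an orientation-preserving diffeomorphism of a sphere, preserving a set of at least four punctures. Let $|\gamma|$ be the least word length in the conjugacy class of a loop $\gamma$ in the punctured sphere. The \emph{growth rate}
\[\gr(g)\coloneqq\sup_\gamma\ \limsup_{n\to\infty}|g^n(\gamma)|^{1/n}\]
does not depend on the generating set. We use four standard facts from Nielsen--Thurston theory.
\begin{itemize}
\item[(F1)] There is a possibly empty system of disjoint, essential, pairwise non-isotopic simple closed curves, preserved up to isotopy by every homeomorphism commuting with $g$, such that the first return of $g$ to each complementary piece is periodic or pseudo-Anosov up to isotopy (the canonical reduction system; see \cite[Chapter 13]{FM}).
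\item[(F2)] If no piece is pseudo-Anosov, then $\gr(g)=1$. Otherwise $\gr(g)$ is the largest of the numbers $\Lambda^{1/m}$, where $m$ is the period of a pseudo-Anosov piece and $\Lambda$ is the stretch factor of its first return (\cite{Thurston}, \cite[Expos\'es 10--12]{FLP}; see also \cite{Hadari} for the reducible case).
\item[(F3)] The stretch factor of an orientation-preserving pseudo-Anosov map of a sphere with $n$ punctures has algebraic degree at most $2n-6$, the dimension of Teichm\"uller space (\cite{Thurston}; see also \cite[Section 8]{Strenner}).
\item[(F4)] If the class of $g$ is pseudo-Anosov with stretch factor $\Lambda$, then $h_{top}(g)\geq\ln\Lambda$ (\cite{Bowen}, \cite[Expos\'e 10]{FLP}).
\end{itemize}
We will construct $S$ and show that $\gr(f^2)=\lambda$ on $\Sigma\setminus S$. The degree of $\lambda$ will then be too large for it to come from a proper subsurface.

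\subsection{A periodic orbit}\label{sec:orbit}
The reflection $\iota(x,y,z)=(-z,y,-x)$ preserves $\Sigma$, commutes with $\sigma_2$, and conjugates $\sigma_1$ to $\sigma_3$. Hence $\iota f\iota=f^{-1}$. It follows that if $p_0$ and $f^5(p_0)$ both lie in the plane $x+z=0$, then the points $p_m\coloneqq f^m(p_0)$ satisfy
\begin{equation}\label{eq:sym}
\iota(p_m)=p_{-m},\qquad p_{m+10}=p_m.
\end{equation}

Let $t$ range from $t_-=0.5338295$ to $t_+=0.5338303$. Since $(1+t^2)^2<2$, the quadratic
\[q(t,y,-t)=(1+t^2)^2(1+y^2)-10t^2y-2\]
has a unique negative root $y(t)$. For $y<0$ this expression increases with $t$ and decreases with $y$, so $y(t)$ is increasing. Define continuous functions $w_n=w_n(t)$ by
\begin{equation}\label{eq:rec}
(w_0,w_1,w_2)=(t,y(t),-t),\qquad w_{n+3}=-w_n-10\,u(w_{n+1})\,u(w_{n+2}).
\end{equation}
By \eqref{eq:sigma}, $f^m(w_0,w_1,w_2)=(w_{3m},w_{3m+1},w_{3m+2})$.

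\begin{table}[ht]
\centering
$\begin{array}{r|rr|ccr}
n&w_n^-\qquad&w_n^+\qquad&M_n&L_n&K_n\\\hline
0& 0.533829500& 0.533830300& & &1\\
1&-0.114778702&-0.114777709&0.12&0.97&1\\
2&-0.533829500&-0.533830300&0.42&0.44&1\\
3&-1.004465842&-1.004463068&0.50&0.01&7\\
4&-1.962400398&-1.962403149&0.41&0.13&5\\
5&-1.488820179&-1.488817737&0.47&0.12&6\\
6&-0.867949194&-0.867951587&0.50&0.09&15\\
7&-0.328870010&-0.328869569&0.30&0.73&16\\
8& 0.019715389& 0.019713963&0.02&1.00&70\\
9& 0.926436302& 0.926434405&0.50&0.05&230\\
10& 0.230618327& 0.230625002&0.22&0.86&370\\
11&-1.111388603&-1.111415413&0.50&0.05&1700\\
12& 0.162347789& 0.162375253&0.17&0.93&2010\\
13& 0.555884974& 0.556002518&0.43&0.42&9900\\
14& 0.439664995& 0.439509033&0.38&0.60&17000\\
15&-1.726982342&-1.726809097&0.45&0.13&62000\\
16& 1.041854328& 1.041433333&0.50&0.06&87000\\
17& 1.726744973& 1.727044826& & &81000
\end{array}$
\medskip
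\caption{The recurrence \eqref{eq:rec} at $t_-$ and $t_+$, rounded to nine decimals at each step.}
\label{table:orbit}
\end{table}

Let $I_n$ be the closed interval with center $w_n^-$ and radius $10^{-6}K_n$. The following properties of Table \ref{table:orbit} are checked one row at a time.
\begin{itemize}
\item[(a)] $|w_n^\pm-w_n(t_\pm)|\leq10^{-9}$ for $n\leq2$, and each later entry $w_n^\pm$ is within $10^{-9}$ of the value that \eqref{eq:rec} assigns to the three printed entries above it.
\item[(b)] $w_n^+\in I_n$ for all $n$, and $|u|\leq M_n$, $|u'|\leq L_n$ on $I_n$ for $1\leq n\leq16$. Here $u'(t)=(1-t^2)/(1+t^2)^2$.
\item[(c)] $K_{n+3}\geq1+K_n+10\,(L_{n+1}M_{n+2}K_{n+1}+M_{n+1}L_{n+2}K_{n+2})$.
\end{itemize}

\begin{lem}\label{lem:orbit}
For some $t\in(t_-,t_+)$, we have $w_{15}+w_{17}=0$ and $w_n\in I_n$ for $0\leq n\leq17$.
\end{lem}

\begin{proof}
Fix $t$, one of the two columns, and $\varepsilon\geq10^{-9}$. Suppose that $w_m(t)\in I_m$ and $|w_m(t)-w_m^\pm|\leq\varepsilon K_m$ for $m=n,n+1,n+2$. Then (a), (b), (c) and the mean value theorem give $|w_{n+3}(t)-w_{n+3}^\pm|\leq\varepsilon K_{n+3}$.

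Since $y(t)$ is monotone, $w_n(t)\in I_n$ for $n\leq2$ and every $t$. Induction with $\varepsilon=10^{-6}$ and the column $w^-$ extends this to all $n\leq17$. A second induction, with $\varepsilon=10^{-9}$ and $t=t_\pm$, gives $|w_n(t_\pm)-w_n^\pm|\leq10^{-9}K_n$. So the values of $w_{15}+w_{17}$ at $t_-$ and $t_+$ are within $0.000143$ of $-0.000237369$ and $0.000235729$, respectively. The intermediate value theorem finishes the proof.
\end{proof}

Fix such a $t$ and let $p_0=(w_0,w_1,w_2)$. Then \eqref{eq:sym} holds, and we set $S\coloneqq\{p_0,\dots,p_9\}$.

\subsection{Computing the mapping class of $f$}\label{sec:class}
Identify each open hemisphere $H_\pm=\Sigma\cap\{\pm z>0\}$ with the plane by the coordinates
\[(\xi,\eta)=(x/|z|,\ y/|z|).\]
The involution $\sigma_1$ preserves $H_\pm$ and $\eta$. It reverses every horizontal line, because it exchanges the ends $\pm e_1$ of that line.

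Table \ref{table:order} lists the coordinates of each $p_m$, together with $\xi'\coloneqq\xi(\sigma_1p_m)=x(p_{m+1})/|z(p_m)|$. The points $p_0,\dots,p_5$ are read from Table \ref{table:orbit}, and the others from \eqref{eq:sym}. Since $w_n\in I_n$, the entries are correct within $15\%$ for $m=4,5,6$ and within $2\%$ otherwise. This determines the order of the five entries of each row in each hemisphere, which is all that we use. In particular, $S$ has ten points.

\begin{table}[ht]
\centering
$\begin{array}{c|rrrrr|rrrrr}
&\multicolumn{5}{c|}{H_+}&\multicolumn{5}{c}{H_-}\\
m&4&5&8&9&2&6&7&3&0&1\\\hline
\eta&1.26&0.603&-0.379&-1.95&-16.7&3.42&0.249&0.208&-0.215&-1.32\\
\xi&0.369&-1&-0.0227&1.48&-44.0&-2.71&1.20&0.834&1&-0.675\\
\xi'&-3.93&-0.255&1.72&0.531&47.0&6.85&-0.0213&0.146&-1.88&-0.583
\end{array}$
\medskip
\caption{The points of $S$ in each hemisphere, from top to bottom.}
\label{table:order}
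\end{table}

From here on, paths in $\Sigma\setminus S$ are taken up to homotopy with fixed endpoints.

\begin{defn}
A \emph{descending path} in $H_\pm$ is a path from $e_2$ to $-e_2$, avoiding $S$, whose interior is a graph $\xi=\psi(\eta)$ in that hemisphere. Its \emph{code} has one binary digit for each point of $S\cap H_\pm$, from top to bottom. The digit is $1$ if the point satisfies $\xi<\psi(\eta)$, and $0$ otherwise.
\end{defn}

\begin{lem}\label{lem:splice}
In a given hemisphere, a descending path is determined by its code. If the codes $\alpha\beta$ and $\alpha'\beta'$ are cut at the same place, then the corresponding paths satisfy
\[[\alpha\beta']=[\alpha\beta]\,[\alpha'\beta]^{-1}\,[\alpha'\beta'].\]
\end{lem}

\begin{proof}
The condition at the endpoints is that $\psi(\eta)/\eta\to0$ as $|\eta|\to\infty$. So linear interpolation between two graphs with the same code is a homotopy of descending paths. For the formula, choose a point at the height of the cut, and build all four paths from two upper halves ending there and two lower halves starting there. The extra halves cancel.
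\end{proof}

A \emph{meridian} is the intersection of $\Sigma$ with a half-plane bounded by the $y$-axis, oriented from $e_2$ to $-e_2$. Apart from the two in the plane $z=0$, the meridians are the vertical lines of $H_\pm$. They form a circle, which we traverse by decreasing $\xi$ in $H_+$ and then by increasing $\xi$ in $H_-$. The map $\iota$ permutes the oriented meridians, and $\sigma_2$ reverses each of them.

The meridians through the ten points $\sigma_1p_m$ cut this circle into ten gaps. Choose a meridian in each gap and apply $\sigma_1$ to it. This gives ten paths in $\Sigma\setminus S$. We name them as follows, where the numbers are the indices $m$ in the cyclic order given by the row $\xi'$:
\begin{equation}\label{eq:gaps1}
5\gap a4\gap b0\gap c1\gap d7\gap e3\gap g6\gap h2\gap i8\gap j9\gap k5.
\end{equation}
Their union $\Theta$ is a graph with vertices $\pm e_2$. Each complementary disk contains one point of $S$, so $\Theta$ is a deformation retract of $\Sigma\setminus S$.

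\begin{prop}\label{prop:action}
The map $f$ exchanges $\pm e_2$, and acts on the edges of $\Theta$ by
\[\begin{array}{lllll}
\w a\mapsto\w{CdH},&\w b\mapsto\w{CdHkA},&\w c\mapsto\w{HkA},&\w d\mapsto\w{IkA},&\w e\mapsto\w{JkA},\\
\w g\mapsto\w{JkB},&\w h\mapsto\w{JkBdE},&\w i\mapsto\w{JkBdG},&\w j\mapsto\w{BdG},&\w k\mapsto\w{CdG}.
\end{array}\]
\end{prop}

\begin{proof}
Write $f=\iota\circ\kappa$, where $\kappa=\sigma_1(\iota\sigma_2)\sigma_1$. By \eqref{eq:sym}, $\kappa(p_m)=p_{9-m}$. So $\iota\sigma_2$ permutes the gaps \eqref{eq:gaps1} according to $m\mapsto9-m$, and it takes meridians to reversed meridians. Therefore
\begin{equation}\label{eq:kappa}
\kappa:\quad\w a\leftrightarrow\w A,\quad\w b\leftrightarrow\w K,\quad\w c\leftrightarrow\w J,\quad\w d\leftrightarrow\w I,\quad\w e\leftrightarrow\w H,\quad\w g\leftrightarrow\w G.
\end{equation}

To find the action of $\iota$, we use the gaps of $S$ itself. Since $\sigma_1$ reverses horizontal lines, the edges of $\Theta$ are represented by descending paths, whose codes arise from $00000$ by changing digits to $1$ in order of decreasing $\xi'$. The codes of the meridians in the gaps of $S$ arise in the same way, in order of increasing $\xi$. Table \ref{table:order} gives the following codes. The words in the second and fourth lines come from Lemma \ref{lem:splice}, cutting after two digits in $H_+$ and after three digits in $H_-$.
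{\small
\[\begin{array}{ll|llllll}
H_+&\text{edges}&00000=\w h&00001=\w i&00101=\w j&00111=\w k&01111=\w a&11111=\w b\\
&\text{meridians}&00000=\w h&00001=\w i&01001=\w{aKi}&01101=\w{aKj}&11101=\w{bKj}&11111=\w b\\\hline
H_-&\text{edges}&00000=\w h&10000=\w g&10100=\w e&11100=\w d&11101=\w c&11111=\w b\\
&\text{meridians}&00000=\w h&10000=\w g&10001=\w{gDc}&10101=\w{eDc}&10111=\w{eDb}&11111=\w b
\end{array}\]}%
Thus the meridians in the gaps of $S$ are
\[5\gap i2\gap h6\gap g1\gap{gDc}3\gap{eDc}0\gap{eDb}7\gap b9\gap{bKj}4\gap{aKj}8\gap{aKi}5.\]
The reflection $\iota$ permutes them according to $m\mapsto-m$, so
\[\iota:\quad\w i\leftrightarrow\w{aKi},\quad\w h\leftrightarrow\w{aKj},\quad\w g\leftrightarrow\w{bKj},\quad\w b\leftrightarrow\w{gDc},\quad\w{eDc}\leftrightarrow\w{eDb}.\]
These relations give $\iota(\w{aK})=\w{kA}$ and $\iota(\w{Dc})=\w{Jk}$, and then successively
\[\iota:\quad\w j\mapsto\w{aKh},\quad\w k\mapsto\w{aKhDc},\quad\w a\mapsto\w{hDc},\quad\w e\mapsto\w{eDbKj},\quad\w d\mapsto\w{gDbKj},\quad\w c\mapsto\w{gDb}.\]
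Composing with \eqref{eq:kappa} proves the proposition.
\end{proof}

\subsection{A train track}\label{sec:track}
Iterating Proposition \ref{prop:action} produces cancellation, which we remove by changing the graph. Table \ref{table:track} defines a connected graph $\Gamma$ with vertices $v_1,\dots,v_6$ and edges $1,\dots,14$, and two maps
\[\pi:\Gamma\to\Theta,\qquad\varphi:\Gamma\to\Gamma.\]
The map $\pi$ sends $v_1,v_2$ to $-e_2$ and the other vertices to $e_2$. The map $\varphi$ permutes the vertices by $(v_1\,v_2\,v_3\,v_4)(v_5\,v_6)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{r|c|l|l|l}
E&\text{ends}&\pi(E)&\varphi(E)&\pi(\varphi(E))\text{, reduced}\\\hline
1&v_5\to v_4&\w{aK}&\ov2&\w{gDc}\\
2&v_1\to v_6&\w{CdG}&\ov9,\ov1&\w{IkA}\\
3&v_5\to v_1&\w{b}&4&\w{h}\\
4&v_6\to v_2&\w{h}&3,5&\w{dE}\\
5&v_1\to v_3&\w{BdE}&\ov{10}&\w{DcI}\\
6&v_1\to v_3&\w{CdG}&\ov9,\ov1,7&\w{IkAbK}\\
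7&v_5\to v_4&\w{bK}&\ov{14},\ov6&\w{kAgDc}\\
8&v_1\to v_3&\w{BdG}&\ov{10},\ov1,7&\w{DcIkAbK}\\
9&v_4\to v_2&\w{i}&\ov{12},\ov7,3,8&\w{JkBdG}\\
10&v_4\to v_2&\w{iCd}&\ov{12},\ov7,3,8,14,4,\ov9,\ov{13}&\w{JkBdGaKhIkA}\\
11&v_1\to v_2&\w{Cd}&\ov9,\ov{13}&\w{IkA}\\
12&v_4\to v_1&\w{j}&8,14,4&\w{BdGaKh}\\
13&v_3\to v_4&\w{aK}&12,11,\ov4,\ov2&\w{jCdHgDc}\\
14&v_3\to v_6&\w{aK}&12,11,\ov4,\ov2,\ov{12},\ov7&\w{jCdHgDcJkB}
\end{array}$
\medskip
\caption{The graph $\Gamma$ and the maps $\pi$ and $\varphi$.}
\label{table:track}
\end{table}

\begin{lem}\label{lem:conj}
The map $\pi:\Gamma\to\Sigma\setminus S$ is a homotopy equivalence, and $f\circ\pi$ is homotopic to $\pi\circ\varphi$.
\end{lem}

\begin{proof}
The paths $(\ov{13},14)$, $(\ov2,6)$, $(13,\ov1)$ and $(\ov9,10,\ov{11})$ have trivial image, and together they connect any two vertices with the same image. The words $\pi(E)$ include $\w b,\w h,\w i,\w j$, and from the others we recover $\w k,\w a,\w g,\w d,\w c,\w e$ in turn. Hence $\pi$ is surjective on fundamental groups. Both groups are free of rank $9$, so the surjection is an isomorphism.

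Define paths $\delta_m$ from $f(\pi(v_m))$ to $\pi(\varphi(v_m))$ by
\[\delta_1=\w{aKh},\qquad\delta_3=\w J,\qquad\delta_5=\w{CdH},\qquad\delta_6=\w{JkB},\]
with $\delta_2$ and $\delta_4$ trivial. For each edge $E:v_m\to v_n$, Proposition \ref{prop:action} shows that $\delta_m^{-1}f(\pi(E))\,\delta_n$ reduces to the word in the last column of Table \ref{table:track}. For example, $E=2$ gives $\w{HkA}\cdot\w{aKh}\,\w{IkA}\,\w{bKj}\cdot\w{JkB}=\w{IkA}$. So the paths $\delta_m$ extend to the required homotopy.
\end{proof}

Let $B$ be the $14\times14$ matrix whose $(m,n)$ entry counts the occurrences of $n$ and $\ov n$ in $\varphi(m)$, and let $s$ be its spectral radius.

\begin{lem}\label{lem:growth}
On $\Sigma\setminus S$ we have $\gr(f^2)=s^2$.
\end{lem}

\begin{proof}
In the list $1,2,9,3,4,5,10,13,11,9,12,8,7,14,7,6,1$, each edge is crossed by the image of the one before it. Hence $B$ is irreducible. Use a positive eigenvector to assign lengths to the edges. Then $\varphi$ multiplies the length of every edge path by $s$, before cancellation. By Lemma \ref{lem:conj}, it suffices to find one loop whose iterates never cancel.

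Divide the oriented edges leaving each vertex into three \emph{gates}:
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|cc}
&v_1&v_2&v_3&v_4&v_5&v_6\\\hline
\text{first}&2,6,11&\ov9&\ov6,\ov8&\ov1,\ov7,\ov{13}&1&\ov2\\
\text{second}&5,8&\ov{10},\ov{11}&13,14&12&3&4\\
\text{third}&\ov3,\ov{12}&\ov4&\ov5&9,10&7&\ov{14}
\end{array}\]
Call a path or loop \emph{legal} if $\ov E$ and $E'$ lie in different gates whenever $E'$ follows $E$. By inspection of Table \ref{table:track}, for every oriented edge $E$ the path $\varphi(E)$ is legal, and its first edge lies in the same row of gates as $E$. Hence $\varphi$ takes legal loops to legal loops. The loop $(12,11,\ov9)$ is legal, so all of its iterates are cyclically reduced.
\end{proof}

\subsection{The stretch factor}\label{sec:factor}

\begin{prop}\label{prop:factor}
We have $s^2=\lambda$, and $\lambda$ has degree at least $7$ over $\Q$.
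\end{prop}

\begin{proof}
For $t\neq0$, we solve the fourteen equations $(tI-B)\ell=0$. Write $\ell_1=t\alpha$, $\ell_3=\beta$ and $\ell_7=t^2\gamma$. The first eleven equations, taken in order, determine the other coordinates:
\begin{gather*}
\ell_2=t^2\alpha,\qquad\ell_9=(t^3-t)\alpha,\qquad\ell_4=t\beta,\qquad\ell_5=(t^2-1)\beta,\qquad\ell_{10}=(t^3-t)\beta,\\
\ell_6=t^2\alpha+t\gamma,\qquad\ell_{14}=-t^2\alpha+(t^3-t)\gamma,\qquad\ell_8=\alpha+(t^2-1)\beta+t\gamma,\\
\begin{aligned}
\ell_{12}&=(t^4-t^2-1)\alpha-t^2\beta-(t^2+t)\gamma,\\
\ell_{13}&=(-t^4-t^3+2t^2+t)\alpha+(t^4-t^2-t)\beta-(t^3-t)\gamma,\\
\ell_{11}&=(2t-t^3)\alpha+(t^3-t-1)\beta-(t^2-1)\gamma.
\end{aligned}
\end{gather*}
There remain the twelfth equation, the thirteenth minus the fourteenth, and the fourteenth. They form a linear system in $\alpha,\beta,\gamma$ with matrix
\[\begin{pmatrix}
t^5-t^3+t^2-t-1&-t^3-t^2-t+1&-2t^3-t^2\\
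-t^5+3t^3-1&t^5-t^3-2t^2&-2t^4+2t^2-t\\
-2t^4+t^2-2t+2&-t^3+2t^2+1&t^4+t^2+2t-1
\end{pmatrix}.\]
The nonzero eigenvalues of $B$ are therefore the roots of its determinant,
\[\Delta(t)=t^{14}-8t^{12}-4t^{11}+7t^{10}+4t^9+10t^8+8t^7-10t^6+4t^5-7t^4-4t^3+8t^2-1.\]
Expanding shows that
\[\Delta(t)\Delta(-t)=P(t^2),\qquad\Delta(t)=t^7R(t-1/t),\]
where
\[R(r)\coloneqq r^7-r^5-4r^4-19r^3-12r^2-2r+8.\]

One of $\pm\sqrt\lambda$ is thus an eigenvalue of $B$, so $s\geq\sqrt\lambda$. For $r\geq2$, the function $R(r)/r^7$ is strictly increasing, and
\[-R(-r)=r^3(r^4-r^2+4r-19)+(12r^2-2r-8)>0.\]
Hence $P(t^2)$ has at most one positive zero with $t-1/t\geq2$. Both $s$ and $\sqrt\lambda$ are such zeros, so $s^2=\lambda$.

Modulo $3$ we have $R\equiv r^7-r^5-r^4-r^3+r-1$. Trial division by the fourteen monic irreducible polynomials of degree at most $3$ over $\mathbb F_3$ shows that it is irreducible. So $r_0=s-1/s$ has degree $7$ over $\Q$. As $7$ is odd, $r_0^2=\lambda+\lambda^{-1}-2$ also has degree $7$, and it lies in $\Q(\lambda)$.
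\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:end}
Part (1) was proved in Section \ref{sec:complex}. By Lemma \ref{lem:growth} and Proposition \ref{prop:factor}, $\gr(f^2)=\lambda$ on $\Sigma\setminus S$. Let $\mathcal C$ be the curve system that (F1) attaches to $f^2$. It is preserved by $f$ up to isotopy.

Suppose that $\mathcal C$ is not empty. Then at least two components of $\Sigma\setminus\mathcal C$ are disks, and each contains at least two points of $S$. Since $f$ permutes $S$ cyclically, the images of one such disk partition $S$ into sets of equal size, which is $5$ or $2$. In the first case, $\mathcal C$ is a single curve and there are two pieces, each a sphere with six punctures. In the second case, the five disks are thrice-punctured spheres, which carry no pseudo-Anosov map. Their complement is a sphere with five holes, and it contains at most one piece that is not a thrice-punctured sphere.

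In both cases, every pseudo-Anosov piece is preserved by $f^2$ and has at most six punctures. By (F2) and (F3), $\lambda$ has degree at most $6$, contradicting Proposition \ref{prop:factor}.

So $\mathcal C$ is empty. By (F1) and (F2), the class of $f^2$ is pseudo-Anosov with stretch factor $\lambda$, which is part (2). Now (F4) gives $h_{top}(f,\Sigma)\geq\frac12\ln\lambda$. Since $Q(1)<0<Q(7)$, we have $\mu<7<\lambda$, and therefore
\[\rho(f_{10})\geq\frac{\ln\lambda}{2\ln\mu}>\frac12.\]
This completes the proof. \qed

\appendix
\section{Miscellaneous}

Both statements below appear in \cite{Cohen}. The proofs begin as they do there and end differently.

\begin{lem}\label{lem:smooth}
If $A\in\R$ is nonzero, then $X_A$ has no singular point.
\end{lem}

\begin{proof}
The fiber $\{x=\infty\}$ is a reduced union of four lines, so $X_A$ is smooth along it except possibly at the nodes $y,z\in\{\pm i\}$. There the derivative of $q_A/x^2$ with respect to $1/x$ is $Ayz\neq0$. By symmetry, it remains to treat affine points.

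Put $m=Axyz$. On $X_A$ we have $x(1+x^2)\,\partial_xq_A=(4-m)x^2+m$, and likewise for $y$ and $z$. At a singular point, therefore, $m\neq4$ and $x^2=y^2=z^2=w$, where $w=m/(m-4)\neq1$. Also $w\neq0$, since the origin is not on $X_A$. Substituting $m=4w/(w-1)$ into $q_A=0$ and into $m^2=A^2w^3$ gives
\[(w+1)(w^3+w^2-w+1)=0,\qquad w(w-1)^2=16/A^2.\]
If $w$ is real, the second equation makes it positive, and the first has no positive root. Otherwise $w$ and $\bar w$ are roots of the cubic, and $w(w-1)^2=-3w^2+2w-1$ is real. This forces $\operatorname{Re}w=\frac13$, so the third root of the cubic is $-\frac53$. That is impossible, as $-\frac53$ is not an algebraic integer.
\end{proof}

\begin{lem}\label{lem:star}
The set $X_{10}(\R)$ lies in $\R^3$, and radial projection maps it homeomorphically onto the unit sphere.
\end{lem}

\begin{proof}
If one coordinate of a point of $X_{10}$ is infinite, then another is $\pm i$. So $X_{10}(\R)$ is a compact subset of $\R^3$. Along any ray from the origin, $q$ starts at $-1$ and tends to $+\infty$. It suffices to show that the radial derivative of $q$ is positive at every zero, for then each ray contains exactly one zero.

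Put $a=x^2+y^2+z^2$, $b=x^2y^2+y^2z^2+z^2x^2$ and $\tau=xyz$. Then $q=a+b+\tau^2+10\tau-1$, and
\[x\,\partial_xq+y\,\partial_yq+z\,\partial_zq=3q+3-a+b+3\tau^2.\]
Suppose this is nonpositive at a zero of $q$. Then $a\geq3+b+3\tau^2\geq3$. Newton's inequality $b^2\geq3a\tau^2$ gives $b\geq3|\tau|$. Hence
\[q\geq2+2b+4\tau^2-10|\tau|\geq1+(2|\tau|-1)^2>0,\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M. Bestvina and M. Handel, \emph{Train-tracks for surface homeomorphisms}, Topology \textbf{34} (1995), 109--140.

\bibitem{Bowen} R. Bowen, \emph{Entropy and the fundamental group}, The structure of attractors in dynamical systems, Lecture Notes in Math. 668, Springer, 1978, 21--29.

\bibitem{Cantat} S. Cantat, \emph{Automorphisms and dynamics: a list of open problems}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem{Cao} J. Cao, \emph{Dynamics on projective K3 surfaces: Herman rings}, arXiv:2609.38013.

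\bibitem{Cohen} E. Cohen, \emph{A real K3 automorphism with most of its entropy in the real part}, arXiv:2506.03479.

\bibitem{DeV} R. DeVogelaere, \emph{On the structure of symmetric periodic solutions of conservative systems, with applications}, Contributions to the theory of nonlinear oscillations IV, Princeton Univ. Press, 1958, 53--84.

\bibitem{DK} J. Diller and K. Kim, \emph{Entropy of real rational surface automorphisms}, arXiv:1710.07665.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FLP} A. Fathi, F. Laudenbach, and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{Gromov} M. Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. \textbf{49} (2003), 217--235.

\bibitem{Hadari} A. Hadari, \emph{Algebraic entropy and the action of mapping class groups on character varieties}, arXiv:0812.0853.

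\bibitem{KK} K. Kim and E. P. Klassen, \emph{Entropy of real rational surface automorphisms: actions on the fundamental groups}, arXiv:2104.05814.

\bibitem{KP} K. Kim and I. Park, \emph{Real rational surface automorphisms: positivity and linearity}, arXiv:2508.14728.

\bibitem{McMullen} C. T. McMullen, \emph{Dynamics on K3 surfaces: Salem numbers and Siegel disks}, J. Reine Angew. Math. \textbf{545} (2002), 201--233.

\bibitem{Moncet} A. Moncet, \emph{Real versus complex volumes on real algebraic surfaces}, Int. Math. Res. Not. (2012); arXiv:1106.2074.

\bibitem{RR} P. Reschke and B. Roytman, \emph{Lower semi-continuity of entropy in a family of K3 surface automorphisms}, arXiv:1508.04681.

\bibitem{Strenner} B. Strenner, \emph{Algebraic degrees of pseudo-Anosov stretch factors}, Geom. Funct. Anal. \textbf{27} (2017), 1497--1539.

\bibitem{Thurston} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

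\bibitem{Yomdin} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.

\end{thebibliography}

\end{document}
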